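# The cyclic Deligne conjecture by twisted coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that a chain model of the framed little discs operad acts on the Hochschild cochains of a symmetric Frobenius algebra. Systems of disjoint arcs in the complement of a configuration of discs act on cochains, and they span a complex with the homology of a point. The model is the operad of singular chains on the framed little discs with coefficients in these complexes. Its comparison with ordinary singular chains is the augmentation of the coefficients.

## 1. Introduction

Let $k$ be a commutative ring. Let $A$ be a unital associative $k$-algebra, finitely generated and projective over $k$, with a perfect symmetric bilinear form satisfying $\eta(ab,c)=\eta(a,bc)$. Over a field, this is a finite-dimensional algebra with a non-degenerate symmetric invariant form. Put $\operatorname{tr}(a)=\eta(1,a)$, so that $\eta(a,b)=\operatorname{tr}(ab)=\operatorname{tr}(ba)$.

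Let $C$ be the Hochschild complex, with $C^p=\operatorname{Hom}(A^{\otimes p},A)$ in homological degree $-p$. Let $\overline C\subset C$ be the normalized subcomplex. We identify $f\in C^p$ with the multilinear form
$$\varphi(a_0,\dots,a_p)=\operatorname{tr}\big(a_0f(a_1,\dots,a_p)\big).$$
The dual of Connes' operator is
$$(\Delta\varphi)(a_0,\dots,a_q)=\sum_{i=0}^q(-1)^{iq}\varphi(1,a_i,\dots,a_q,a_0,\dots,a_{i-1}).$$

Let $D\subset\mathbb C$ be the closed unit disc. The space $F(n)$ of framed little discs consists of the tuples $c=(c_1,\dots,c_n)$ of maps $c_i\colon D\to D$, $c_i(z)=\lambda_iz+z_i$ with $\lambda_i\in\mathbb C^\times$, whose images are disjoint. The singular chains $S_*(F)$ over $k$ form a dg operad through the Eilenberg–Zilber shuffle map.

**Theorem.** *There are dg operads $\overline{\mathcal O}\subset\mathcal O$, independent of $A$, and a morphism $\pi\colon\mathcal O\to S_*(F)$ with the following properties.*

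1. *Both $\pi$ and its restriction to $\overline{\mathcal O}$ are quasi-isomorphisms in every arity $n\ge0$.*
2. *$C$ is a dg algebra over $\mathcal O$, and this structure restricts to an action of $\overline{\mathcal O}$ on $\overline C$.*
3. *On $HH^*(A,A)$, a point of $F(2)$ acts by the cup product. The counterclockwise rotation loop in $F(1)$ acts by $\Delta$. The counterclockwise revolution of two discs acts on classes $f,g$ of degrees $p,r$ by $-(-1)^{(p-1)r}[f,g]$, where $[\ ,\ ]$ is Gerstenhaber's bracket.*

This contains the main theorem of Kaufmann [K1], which asserts that a chain model of the framed little discs acts on $\overline C$ compatibly with the differentials. Parts 1 and 2 are proved in §§2–5. Part 3 is a calculation, given in §6.

### Earlier proofs

The statement was conjectured by Tamarkin and Tsygan. The BV structure on cohomology was obtained by Tradler [Tr] and Menichi [Me].

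- Kaufmann [K1] uses cellular chains on the quasi-operad of normalized cacti. He relies on the comparisons in [K2] between normalized cacti, cacti and framed little discs. Tradler and Zeinalian [TZ] extend the action to chord diagrams, and Ward [W] extends it to cyclic $A_\infty$-algebras.
- Costello [Co] and Kontsevich and Soibelman [KS] obtain actions in all genera from ribbon graph models of moduli spaces.
- Batanin and Berger [BB] give what I regard as the simplest earlier proof. Their action comes formally from the cyclic lattice path operad. To identify the resulting chain operad, they first settle the unframed case using the complete graph operad. They then use a recognition argument with covering operads, like that in Salvatore's topological version [Sa], which rests on [SW].
- Brav and Rozenblyum [BR] prove a much more general theorem, using Dunn additivity and factorization algebras on stratified spaces.

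For the non-cyclic conjecture there are short proofs by Tamarkin [Ta] and by Campos and Willwacher [CW]. The first imports Batanin's theorem on contractible 2-operads. The second works in characteristic zero and imports a bimodule of semi-algebraic chains.

### What is new

The contribution is the proof. In the combinatorial proofs above, the deep step is to show that an operad of abstract diagrams is equivalent to the framed little discs. We remove that step by drawing diagrams on the actual complement of a configuration $c$, without dividing by the mapping class group. For each $c$ they span an acyclic complex. These complexes form a local system $Q$ on $F$, and the maps we need are
$$S_*(F)\ \xleftarrow{\ \sim\ }\ S_*(F;Q)\ \longrightarrow\ \operatorname{End}(C).$$

The proof uses no recognition principle, model category or quasi-operad, and does not assume the non-cyclic conjecture. Parts 1 and 2 use no information about the homotopy type of $F(n)$. The outside inputs are elementary topology, plane hyperbolic geometry, the shuffle map and the simplicial normalization theorem. The price is that the model is much larger than the cactus model.

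Several ingredients are borrowed. Gluing arc systems comes from Kaufmann, Livernet and Penner [KLP], and evaluating them by products of traces comes from [K3]. Totalizing a coloured operad follows [MS, BB, Ta]. Looking for a contractible family of operations is in the spirit of [Ta] and of Fiedorowicz's braided operads (see [SW]). The surgery in Lemma 3 is Hatcher's [H].

## 2. Diagrams

For $c\in F(n)$ let
$$\Sigma_c=2D\setminus\bigcup_i c_i(\operatorname{int}D).$$
Its boundary consists of $n$ *holes*, parametrized by the $c_i$, and the *outer circle*, parametrized by $z\mapsto2z$.

Fix non-negative integers $(\mathbf p;q)=(p_1,\dots,p_n;q)$. Put $p_i+1$ equally spaced *marks* on hole $i$ and $q+1$ on the outer circle. On each circle, number the marks counterclockwise from $0$, starting at the *base point*, the image of $1$. *Gap $j$* is the open interval from mark $j$ to the next mark.

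An *arc* is a smooth properly embedded path from a hole to the outer circle.

**Definition.** A *diagram* of type $(\mathbf p;q)$ on $c$ is a system of disjoint arcs, exactly one starting in each gap of each hole, and each ending in some outer gap. Two systems give the same diagram if corresponding arcs are homotopic, with endpoints sliding in their gaps. Write $X_c(\mathbf p;q)$ for the set of diagrams. For $n=0$ there is one diagram for each $q$, the empty one.

**Composition.** Let $x\in X_c(\mathbf p;q)$ and $y\in X_{c'}(\mathbf p';p_i)$. Sew the outer circle of $\Sigma_{c'}$ to hole $i$ of $\Sigma_c$. Collapsing the collar $1\le|z|\le2$ of $\Sigma_{c'}$ radially maps the result to $\Sigma_{c\circ_ic'}$. This map is homotopic, relative to the boundary, to a homeomorphism.

Prolong each arc of $y$ that ends in gap $j$ by the arc of $x$ that starts in that gap. Keep the arcs of $x$ at the other holes. Taking parallel copies makes all these paths disjoint, so they form a diagram $x\#_iy$ on $c\circ_ic'$. An arc of $x$ at hole $i$ that prolongs nothing is discarded.

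On homotopy classes this operation is concatenation of paths. It is therefore associative and equivariant under relabelling the holes. The radial diagrams on $\mathrm{id}\in F(1)$ are units.

**Transport.** By isotopy extension, the surfaces $\Sigma_c$ form a fibre bundle over $F(n)$ with trivialized boundary. Hence $c\mapsto X_c(\mathbf p;q)$ is a local system of sets. Composition commutes with transport because sewing is continuous in $(c,c')$.

**Simplicial structure.** A monotone map $\theta\colon\{0,\dots,p\}\to\{0,\dots,q\}$ gives a diagram on $\mathrm{id}$: join gap $j$ to gap $\theta(j)$ without crossing the segment between the base points. This respects composition. Thus $X_c(\mathbf p;q)$ is simplicial in each $p_i$ and cosimplicial in $q$. A face deletes an arc and a degeneracy doubles one.

We need one standard fact about arcs. Fix $c$ and $q$, with $n\ge1$. Let $\Sigma'$ be $\Sigma_c$ with the outer marks and the base points of the holes removed. Its boundary is a union of open intervals. Consider arcs in $\Sigma'$ up to homotopy with endpoints in these intervals.

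**Lemma 1 (straightening).** *One can choose an arc $\alpha^*$ in the homotopy class of each arc $\alpha$, depending only on the class, so that:*

- *(a) Distinct chosen arcs meet in finitely many points.*
- *(b) If $\alpha,\beta$ are disjoint and not homotopic, then $\alpha^*,\beta^*$ are disjoint. Their endpoints on any common boundary interval are in the same order as those of $\alpha,\beta$.*

*Moreover, two disjoint homotopic arcs start and end in the same counterclockwise order.*

*Proof.* Cut along paths with disjoint interiors from the base points of the holes to the outer base point. The result is a polygon without its vertices. Realize it as an ideal hyperbolic polygon and reglue by isometries. The universal cover of $\Sigma'$ is then an increasing union of ideal polygons, so it is a convex region of the hyperbolic plane bounded by geodesic lines.

A lift of $\alpha$ joins two boundary lines. They have no common ideal vertex, because they cover parts of different boundary circles. Let $\alpha^*$ be the projection of their common perpendicular. Distinct perpendiculars meet at most once, and compactness gives (a).

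Consider two disjoint lifted arcs that do not join the same pair of lines.

- If they involve four lines, the two pairs are unlinked, so the perpendiculars are disjoint.
- If they share one line, the perpendiculars are distinct and orthogonal to it, hence disjoint. For both pairs of paths, the order along the shared line is dictated by the cyclic order of the three lines.

Distinct lifts of one arc start on distinct lines, since the boundary intervals are simply connected. So $\alpha^*$ is embedded. Applying the two cases to lifts of $\alpha$ and $\beta$ gives (b). Finally, disjoint homotopic arcs have disjoint lifts joining the same two lines, which gives the last assertion. ∎

Call the arcs $\alpha^*$ *straight*. Lemma 1 has two consequences.

**(A)** The order of the arc ends and marks along the outer circle depends only on the diagram.

**(B)** A diagram with output $q$ is the same thing as a finite set of disjoint straight arcs, at least one from each hole, with positive multiplicities. To recover the diagram, take parallel copies and slide the starting points, in order, into the gaps. The diagram is non-degenerate in every simplicial direction exactly when all multiplicities are $1$.

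## 3. Diagrams act on cochains

Since $\eta$ is perfect, we may identify $C^p$ with $A^{\otimes(p+1)}$. The tensor $b_0\otimes\dots\otimes b_p$ corresponds to the form
$$(a_0,\dots,a_p)\longmapsto\prod_j\operatorname{tr}(b_ja_j).\tag{1}$$

Let $x\in X_c(\mathbf p;q)$. Cut $\Sigma_c$ along the arcs, and walk round each boundary component of the result with the surface on the left. The walk goes counterclockwise along the outer circle to the next arc, inward along that arc, clockwise past one mark of the hole, outward along the next arc, and so on.

Each closed walk spells a cyclic *word* in the marks, and each mark occurs exactly once among all the words. By (A), the words depend only on $x$. They are unchanged by transport.

Given pure tensors $\varphi_i\in C^{p_i}$, label the marks of hole $i$ by the factors of $\varphi_i$. Label the outer marks by $a_0,\dots,a_q$. Multiplying labels in $A$, define
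$$Z(x)(\varphi_1,\dots,\varphi_n)(a_0,\dots,a_q)=\prod_{\text{words }w}\operatorname{tr}(w).$$
This extends to a linear map $Z(x)\colon C^{p_1}\otimes\dots\otimes C^{p_n}\to C^q$.

For example, the radial diagram gives the identity. The coface $d^j$ sends $\varphi\in C^p$ to $\varphi(a_0,\dots,a_ja_{j+1},\dots,a_{p+1})$ if $j\le p$, and to $\varphi(a_{p+1}a_0,a_1,\dots,a_p)$ if $j=p+1$. So $\sum_j(-1)^jZ(d^j)$ is the Hochschild differential. The codegeneracy $s^j$ inserts $1$ after $a_j$.

**Lemma 2.** *$Z(x\#_iy)$ is obtained by substituting $Z(y)$ into the $i$th argument of $Z(x)$.*

*Proof.* Let $\alpha_0,\dots,\alpha_p$ be the arcs and $b_0,\dots,b_p$ the marks at hole $i$ of $x$, with indices modulo $p+1$. These arcs cut the complement of hole $i$ into $p+1$ sectors, each containing one $b_j$. So the word containing $b_j$ is $b_jw_j$, where $w_j$ contains no mark of hole $i$. The walk reads $w_j$ on its way from the outer end of $\alpha_{j-1}$ to the outer end of $\alpha_j$.

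Fix pure tensors in the other arguments. By (1), every $\psi\in C^p$ satisfies
$$Z(x)(\dots,\psi,\dots)(a_0,\dots,a_q)=\kappa\,\psi(w_0,\dots,w_p),\tag{2}$$
where $\kappa$ is the product of the traces of the remaining words of $x$.

In $x\#_iy$, each $\alpha_j$ is replaced by a possibly empty bundle of parallel arcs. Suppose a walk of $y$ follows its outer circle from one arc to the next, passing the marks $r+1,\dots,s$. The corresponding walk of $x\#_iy$ runs out along the last copy of $\alpha_r$. It then reads $w_{r+1}\cdots w_s$, since the intervening bundles are empty, and returns along the first copy of $\alpha_s$. If no mark is passed, it runs round the strip between two parallel arcs and reads nothing. If $y$ is empty, all bundles are empty and we get the closed word $w_0\cdots w_p$.

Thus the words of $x\#_iy$ are the remaining words of $x$, together with the words of $y$ in which outer mark $j$ is replaced by $w_j$. The product of their traces is (2) with $\psi$ the output of $Z(y)$. ∎

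## 4. The complex of diagrams is acyclic

Give a diagram of type $(\mathbf p;q)$ the degree $p_1+\dots+p_n-q$. Define a graded module $P_c$ by
$$(P_c)_d=\prod_{p_1+\dots+p_n-q=d}k[X_c(\mathbf p;q)].$$
For $x$ of type $(\mathbf p;q)$, put
$$x\circ_iy=(-1)^{|y|(p_1+\dots+p_{i-1})}\,x\#_iy$$
if the types match, and $x\circ_iy=0$ otherwise. This extends to the products, because the degree and the inputs of $y$ determine its output. Let permutations act with the Koszul signs of the $p_i$.

These are the sign rules of the endomorphism operad of a graded module with one generator in each degree $-p$. So the modules $\bigoplus_{c\in F(n)}P_c$ form a graded operad. By Lemma 2, $Z$ is a morphism from it to $\operatorname{End}(C)$.

The element $\delta=\sum_p\sum_{j=0}^{p+1}(-1)^jd^j\in(P_{\mathrm{id}})_{-1}$ satisfies $\delta\circ\delta=0$. In any graded operad, the commutator with an odd square-zero unary element is a square-zero derivation. Here it is
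$$\partial x=\delta\circ x-(-1)^{|x|}\sum_ix\circ_i\delta .$$
It preserves each $P_c$ and commutes with transport. The differential of $\operatorname{End}(C)$ is the commutator with $Z(\delta)$, so $Z$ is automatically a chain map.

For $x\in(P_c)_0$, let $\varepsilon(x)$ be the sum of the coefficients in its component of type $(0,\dots,0;0)$.

**Lemma 3.** *The homology of $P_c$ is concentrated in degree $0$, and $\varepsilon$ induces an isomorphism $H_0(P_c)\cong k$.*

*Proof.* For $n=0$ the complex is
$$P_\varnothing=\big(k\xrightarrow{0}k\xrightarrow{1}k\xrightarrow{0}\cdots\big)$$
in degrees $0,-1,-2,\dots$, and the claim holds. Let $n\ge1$.

*Step 1: a space of weighted arcs.* Fix $q$. For a set $V$ of arcs in $\Sigma'$, let $K(V)$ consist of the finite non-negative combinations of pairwise disjoint arcs of $V$ that have total weight $1$ at each hole. This is a cell complex whose cells are products of $n$ simplices. Let $K$ be this complex for the set of all straight arcs.

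The part of $\partial$ that preserves $q$ is, up to an overall sign in each degree, the differential of the total chain complex of the $n$-fold simplicial set $X_c(\bullet;q)$. Call this complex the *$q$th column*. Dividing by the degenerate diagrams does not change its homology. By (B), the quotient is the cellular chain complex of $K$.

*Step 2: $K$ is contractible.* For any finite $V$, Lemma 1(b) shows that straightening defines a map $K(V)\to K$. Since $K$ is non-empty, it suffices to show that this map is null-homotopic when $V$ is a finite set of straight arcs.

Choose disjoint arcs $\beta_1,\dots,\beta_n$, one from each hole, in *general position* with respect to $V$. This means that all intersections with arcs of $V$ are transverse interior crossings, and no point of a $\beta_i$ lies on two arcs of $V$. Lemma 1(a) makes this possible. We prove the assertion for every finite $V$ in general position, straight or not, by induction on the number of crossings with the $\beta_i$.

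If there are no crossings, the homotopy $w\mapsto(1-t)w+t\sum_i\beta_i$, followed by straightening, contracts the map.

Otherwise, take a $\beta_i$ that is crossed, and the crossing closest to its outer end. This crossing lies on a unique $\alpha\in V$. Let $\alpha'$ follow $\alpha$ from its hole until just before the crossing, then turn and run alongside $\beta_i$ to the outer circle. Push the first part of $\alpha'$ slightly off $\alpha$, toward the side of the turn.

Beyond the chosen crossing, $\beta_i$ meets no arc of $V$. So $\alpha'$ is an arc from the same hole as $\alpha$, disjoint from $\alpha$ and from every arc of $V$ that misses $\alpha$. The set $V'=(V\setminus\{\alpha\})\cup\{\alpha'\}$ is in general position and has fewer crossings.

Moving the weight of $\alpha$ linearly onto $\alpha'$ therefore gives a homotopy from $K(V)\to K$ to a map that factors through $K(V')\to K$. The latter is null-homotopic by induction.

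*Step 3: assembling the columns.* Send each diagram of type $(0,\dots,0;q)$ to the empty diagram with output $q$, and all other diagrams to zero. This is a surjective chain map $P_c\to P_\varnothing$. By Steps 1 and 2, its kernel has exact columns.

Given a cycle in the kernel, its non-zero component with smallest $q$ is a cycle in its column. We can remove that component by subtracting the boundary of an element of the same column. Repeat for $q+1,q+2,\dots$. The elements used define an element of the product whose boundary is the given cycle. So the kernel is exact, and $P_c\to P_\varnothing$ is a quasi-isomorphism. ∎

## 5. Proof of parts 1 and 2

Let $Q_c\subset P_c$ be the subcomplex consisting of the positive degrees and the cycles of degree $0$. These subcomplexes are closed under composition and transport. Extend $\varepsilon$ by zero in positive degrees. By Lemma 3, $\varepsilon\colon Q_c\to k$ is a quasi-isomorphism.

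The map $\varepsilon$ is invariant under transport and permutations. It also respects composition: for elements of degree $0$, the component of $x\circ_iy$ of type $(0,\dots,0;0)$ is the composite of the corresponding components of $x$ and $y$.

Define $\mathcal O(n)$ to be the singular chains with coefficients in the local system $Q$:
$$\mathcal O(n)=S_*(F(n);Q)=\bigoplus_{\sigma}\sigma\otimes Q_\sigma .$$
Here $\sigma$ runs over the singular simplices of $F(n)$, and $Q_\sigma$ is the complex of flat sections of $Q$ over $\sigma$. The differential and the compositions are
$$\partial(\sigma\otimes x)=\partial\sigma\otimes x+(-1)^{|\sigma|}\sigma\otimes\partial x,$$
$$(\sigma\otimes x)\circ_i(\sigma'\otimes y)=(-1)^{|x||\sigma'|}(\sigma\circ_i\sigma')\otimes(x\circ_iy).$$
In the first formula, $x$ is restricted to each face. In the second, $x\circ_iy$ is a flat section over the product of the two simplices, and is restricted to each simplex of the shuffle product $\sigma\circ_i\sigma'$. The shuffle map is an associative, symmetric and unital chain map, so $\mathcal O$ is a dg operad.

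Define
$$\pi(\sigma\otimes x)=\varepsilon(x)\,\sigma,\qquad 
\rho(\sigma\otimes x)=\begin{cases}Z(x)&\text{if }|\sigma|=0,\\0&\text{if }|\sigma|>0.\end{cases}$$

The map $\pi\colon\mathcal O\to S_*(F)$ is a morphism of dg operads. It is a map of first-quadrant double complexes that is a quasi-isomorphism for each fixed simplex dimension. Hence it is a quasi-isomorphism.

Since $Z$ is invariant under transport, it induces a morphism $\mathcal O\to S_*(F)\otimes\operatorname{End}(C)$, with the tensor product taken arity by arity. The map $\rho$ is its composite with the augmentation $S_*(F(n))\to k$. So $\rho\colon\mathcal O\to\operatorname{End}(C)$ is a morphism of dg operads. This proves parts 1 and 2 for $\mathcal O$.

**Normalized cochains.** The normalization theorem [GoJ, III.2], in its cosimplicial form, says that the complex of a cosimplicial module has a natural projection $e$ onto $\bigcap_j\ker s^j$, naturally homotopic to the identity. In each degree, the projection and the homotopy are integer combinations of monotone maps. Thus there are $e,\xi\in P_{\mathrm{id}}$ with
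$$e\circ e=e,\qquad 1-e=\partial\xi,\qquad \operatorname{im}Z(e)=\overline C.$$

The operator $x\mapsto(1-e)\circ x\circ(e,\dots,e)$ on $P_c$ is an idempotent, null-homotopic chain map. Its image is therefore an exact direct summand, and the inclusion of its kernel $\overline P_c$ into $P_c$ is a quasi-isomorphism.

This kernel is defined by the condition
$$x\circ(e,\dots,e)=e\circ x\circ(e,\dots,e).$$
The condition holds for the unit and is preserved by composition, permutations and transport. It implies that $Z(x)$ maps $\overline C^{\otimes n}$ into $\overline C$. Repeating the construction above with $\overline P$ in place of $P$ gives $\overline{\mathcal O}$. This proves parts 1 and 2. ∎

## 6. The induced operations

A homology class of $F(n)$ acts on $HH^*(A,A)$ through $\rho(z)$, for any cycle $z\in\mathcal O(n)$ such that $\pi(z)$ represents the class. The inclusions $\overline{\mathcal O}\subset\mathcal O$ and $\overline C\subset C$ are quasi-isomorphisms, so the normalized action induces the same operations. We prove part 3 by exhibiting such cycles.

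### The rotation

Number the outer gaps in the universal cover of the annulus $\Sigma_{\mathrm{id}}$ by the integers. Record a diagram by listing the gaps where the arcs from inner gaps $0,\dots,p$ end. With $q$ denoting the output, put
$$1=\sum_q\langle0,\dots,q\rangle,\qquad T=\sum_q\langle q+1,\dots,2q+1\rangle,$$
$$B=\sum_q\sum_{j=0}^q(-1)^{(j+1)q}\langle j,j+1,\dots,j+q+1\rangle .$$
The diagram $\langle j,\dots,j+q+1\rangle$ sends $\varphi$ to $\varphi(1,a_{j+1},\dots,a_q,a_0,\dots,a_j)$. Hence $Z(B)=\Delta$.

We have $\partial B=T-1$, the usual paracyclic identity [GeJ]. To check it, number the entries of each list from $0$.

- Deleting entry $t$, for $1\le t\le q$, has sign $(-1)^{(j+1)q+t}$. This cancels a term of $\delta\circ B$. If $j+t\le q$, that term is $d^{j+t}$ applied to the $j$th summand with output $q-1$. Otherwise it is $d^{j+t-q-1}$ applied to the $(j-1)$st. This accounts for all of $\delta\circ B$.
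- Deleting the first entry of the $j$th summand cancels deleting the last entry of the $(j+1)$st. The two deletions left over give $T$ and $-1$.

Let $\omega$ be the counterclockwise rotation loop at $\mathrm{id}$. Transport along $\omega$ subtracts $q+1$ from each entry, so it takes $T$ to $1$. Therefore $\omega\otimes T+\mathrm{id}\otimes B$ is a cycle, where the section over $\omega$ has initial value $T$. It lies over $\omega$ and acts by $\Delta$.

### The product and the bracket

Let $c_\theta\in F(2)$ consist of unrotated discs of radius $1/4$, with hole 1 centred at $e^{i\theta}/2$ and hole 2 at $-e^{i\theta}/2$. On $c_0$ draw three disjoint arcs running leftward. The arcs $\alpha_+$ and $\alpha_-$ start at hole 1 and pass above and below hole 2. The arc $\beta$ runs horizontally from hole 2.

Write $\langle I\mid J\mid J'\rangle$ for the diagram made of parallel copies of $\alpha_+,\beta,\alpha_-$ whose outer ends are slid, without passing the base point, into the gaps listed in $I,J,J'$ respectively. Summing over non-negative $u,v,w$, put
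$$\mu_+=\sum\langle0,\dots,u\mid u,\dots,u+v\mid\varnothing\rangle,$$
$$\mu_-=\sum(-1)^{vw}\langle\varnothing\mid0,\dots,v\mid v,\dots,v+w\rangle,$$
$$h=\sum(-1)^{u+vw}H_{u,v,w},$$
where
$$H_{u,v,w}=\langle0,\dots,u\mid u,\dots,u+v\mid u+v,\dots,u+v+w\rangle .$$

For $f\in C^p$ and $g\in C^r$, reading off the words gives
$$Z(\mu_+)(f,g)=f\smile g,\qquad Z(h)(f,g)=(-1)^{(p-1)r}f\circ g.$$
Here $f\circ g=\sum_{u=0}^{p-1}(-1)^{u(r-1)}f\circ_{u+1}g$ is Gerstenhaber's circle product.

The element $\mu_+$ is a cycle, by the cancellation that makes the Alexander–Whitney map a chain map. Since $\varepsilon(\mu_+)=1$, a point of $F(2)$ acts by the cup product.

Next, $\partial h=\mu_--\mu_+$. This is Gerstenhaber's calculation [G], carried out on diagrams. Deleting entry $t$ of the first, second or third block of $H_{u,v,w}$ contributes to $\partial h$ with sign
$$(-1)^{u+vw+t},\qquad(-1)^{vw+w+1+t},\qquad(-1)^{vw+1+t},$$
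respectively. There are three kinds of terms.

- A deletion that leaves an outer gap empty cancels the term of $\delta\circ h$ coming from $H_{u-1,v,w}$, $H_{u,v-1,w}$ or $H_{u,v,w-1}$, respectively. This accounts for all of $\delta\circ h$.
- For $u\ge1$, deleting the last entry of the first block cancels deleting the first entry of the second block of $H_{u-1,v+1,w}$. For $w\ge1$, deleting the first entry of the third block cancels deleting the last entry of the second block of $H_{u,v+1,w-1}$.
- The remaining deletions empty the first or the third block. They give $\mu_-$ and $-\mu_+$.

Let $\gamma$ be the path $c_\theta$ for $-\pi/2\le\theta\le\pi/2$, and extend $\mu_\pm$ and $h$ along it by transport. At $c_{\pm\pi/2}$, the two arcs underlying $\mu_\pm$ become horizontal. So the transposition $\tau$ exchanges $c_{\pi/2}\otimes\mu_+$ and $c_{-\pi/2}\otimes\mu_-$. The chain
$$z=\gamma\otimes\mu_+-c_{-\pi/2}\otimes h$$
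has boundary $c_{\pi/2}\otimes\mu_+-c_{-\pi/2}\otimes\mu_-$. Hence $z+\tau z$ is a cycle over the full revolution $\gamma+\tau\gamma$. It acts by
$$-(-1)^{(p-1)r}\big(f\circ g-(-1)^{(p-1)(r-1)}g\circ f\big)=-(-1)^{(p-1)r}[f,g].$$
This proves part 3. ∎

**Corollary.** *The operator $\Delta$ makes $HH^*(A,A)$ a BV algebra whose bracket is Gerstenhaber's:*
$$\Delta(f\smile g)-\Delta f\smile g-(-1)^pf\smile\Delta g=-(-1)^{(p-1)r}[f,g].$$

*Proof.* On normalized cochains $\Delta^2=0$, directly from the formula. The arguments of $z_1-z_2$, $\lambda_1$ and $\lambda_2$ give a homotopy equivalence $F(2)\to(S^1)^3$. Rotating a whole configuration winds once in each coordinate. So $\omega\circ c_0$ is homologous to $(\gamma+\tau\gamma)+c_0\circ_1\omega+c_0\circ_2\omega$. Now apply part 3. ∎
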